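\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\N{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}

\title{Finite time blow-up for a reversible, single linkage class reaction system with one moving species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Trajectories of a well-stirred, weakly reversible mass-action system are now known to be bounded, whatever the rate constants. We ask whether network structure still controls the concentrations when the species are carried along a line at different speeds, as in a chromatographic column or a packed tubular reactor. We show that it does not. We give an explicit network that is reversible, has a single linkage class and deficiency zero, conserves mass, and has at most three molecules in each complex. If one designated species moves and all the others are at rest, then for \emph{every} choice of rate constants there are smooth positive initial conditions, of arbitrarily small free energy relative to equilibrium, whose trajectories blow up in finite time. The number three is optimal: a complex balanced system with at most two molecules in each complex has global trajectories for all velocities.
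\end{abstract}

\section{Introduction}

The aim of chemical reaction network theory, since the papers of Horn, Jackson and Feinberg \cite{Feinberg87,Horn72,HornJack72}, has been to read the behavior of a mass-action system from its reaction diagram, without knowing the rate constants. One of the first things to ask of a diagram is whether it keeps the concentrations bounded. Anderson \cite{Anderson} conjectured that weak reversibility suffices, and proved this for networks with a single linkage class. Further cases were settled in \cite{BorosHofbauer,CNP,GMS}, and a general approach was proposed in \cite{Craciun}. Two recent preprints \cite{OpenAI1,OpenAI2} prove boundedness, persistence and permanence for all weakly reversible systems with constant rates.

These results assume that the reactor is well stirred. In a column or a catalytic tube, some species travel with the fluid while others are bound to the packing. This paper studies the boundedness question in that setting, where the answer turns out to be quite different.

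\subsection{Formal statement of the problem}

Let $x_i(t,z)$ be the concentration of the $i$th species at time $t$ and position $z\in\R$, and suppose this species moves with the constant velocity $v_i$. Then
\begin{equation}
 \partial_t x_i+v_i\,\partial_z x_i=f_i(x),\qquad f(x)=\sum_k\kappa_k\,x^{y_k}(y_k'-y_k),
 \label{eq:main}
\end{equation}
where $f$ is the usual mass-action vector field (see Section \ref{sec:def}). If all the $v_i$ are equal, \eqref{eq:main} is the well-stirred system seen in a moving frame.

\begin{definition}
A trajectory of \eqref{eq:main} \emph{blows up} if $\sup_z|x(t,z)|$ becomes unbounded in finite time. It is \emph{global} if it exists for all $t\ge0$ and is bounded on $[0,T]\times\R$ for each $T<\infty$.
\end{definition}

The weakest form that the Boundedness Conjecture of \cite{Anderson} can take for \eqref{eq:main} is the following.

\vspace{.1in}

\noindent\textbf{Boundedness Question (with transport).} Does weak reversibility, perhaps combined with a single linkage class, deficiency zero and conservation of mass, guarantee that trajectories of \eqref{eq:main} with bounded, positive initial conditions are global?

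\vspace{.1in}

There are good reasons to expect a positive answer. Transport preserves the total amount of each species, so conservation laws survive. It also preserves the Horn--Jackson free energy, which therefore still decreases for every weakly reversible network of deficiency zero.

Systems of the form \eqref{eq:main} have a long history as discrete velocity models of the Boltzmann equation \cite{PlatIllner}. On the line, and for binary collisions, the answer there is positive. This is due to Crandall and Tartar (see \cite{Tartar}), Beale \cite{Beale} and Bony \cite{Bony}. In higher dimensions Illner \cite{Illner} found solutions that become arbitrarily large as time goes on. Bressan and Fonte \cite{BressanFonte} looked for finite time blow-up in the planar Broadwell model and proved that it cannot be self-similar. Blow-up is known for some other equations with mass control, such as the reaction-diffusion systems of Pierre and Schmitt \cite{PierreSchmitt} and the three-dimensional Boltzmann equation with very hard potentials \cite{JSWZZ}. We know of no earlier example for a complex balanced system of the form \eqref{eq:main} on the line, even with specially chosen rate constants.

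\subsection{Results in this paper}

We answer the question in the negative, and we locate the molecularity at which the answer changes.

Our main result, Theorem \ref{thm:main}, concerns one explicit network. It is reversible and conservative, it has a single linkage class and deficiency zero, and its complexes contain at most three molecules. We prove that if one of its species moves, at any non-zero speed, while the others are at rest, then \emph{for every choice of rate constants} some smooth positive trajectory blows up. The initial condition can be taken to equal an equilibrium outside an arbitrarily short interval, and to be arbitrarily close to it in $L^1$ and in free energy. Like the classical theorems of the subject, this is a statement about the network alone.

Theorem \ref{thm:bimolecular} shows that three molecules are needed. Complex balanced systems with at most two molecules in each complex have global trajectories, for arbitrary velocities. Its proof adapts the method of Crandall and Tartar. The additional point is to handle reactions between molecules with equal velocities, whose rates are not controlled by the crossing of characteristics.

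The proof of Theorem \ref{thm:main} starts from an explicit self-similar solution of a reduced system for two species. We realize the reduced system by chains of fast reversible reactions. Each reaction has its own catalyst, which is manufactured at a rate set by the \emph{initial concentration} of an enzyme. In this way the initial condition can compensate for any rate constants. The reactions that join everything into one linkage class are of lower order near the singularity.

Several of these ingredients have precedents. Choosing a singular solution first and then building an equation around it is the strategy of \cite{PierreSchmitt}, and designing a circuit that drives a blow-up is that of \cite{Tao}. Implementing prescribed kinetics by fast intermediates and waste products is familiar from molecular programming \cite{SSW}. Our similarity variables are those of \cite{BressanFonte}, with different exponents.

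Section \ref{sec:def} fixes terminology. Section \ref{sec:results} contains the construction and the proofs of both theorems.

\section{Preliminary concepts and definitions}
\label{sec:def}

\noindent\textbf{Reaction networks.} A network on $N$ species is a finite set of reactions $y_k\to y_k'$ between distinct \emph{complexes} $y_k,y_k'\in\Z^N_{\ge0}$. We write complexes as sums of species. The \emph{reaction diagram} is the directed graph whose nodes are the complexes and whose edges are the reactions. Its connected components are the \emph{linkage classes}. Let $S$ be the span of the vectors $y_k'-y_k$.

\begin{definition}
A network is \emph{weakly reversible} if every reaction lies on a directed cycle, and \emph{reversible} if the reverse of every reaction is a reaction. It is \emph{conservative} if some vector in $\R^N_{>0}$ is orthogonal to $S$. Its \emph{deficiency} is the number of complexes, minus the number of linkage classes, minus $\dim S$. It is \emph{bimolecular}, respectively \emph{trimolecular}, if every complex contains at most two, respectively three, molecules.
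\end{definition}

\vspace{.1in}

\noindent\textbf{Dynamics.} Each reaction has a rate constant $\kappa_k>0$, and $x^y=\prod_ix_i^{y_i}$. The system is \emph{complex balanced} at $c\in\R^N_{>0}$ if, for every complex $y$,
\[
 \sum_{k:\,y_k=y}\kappa_kc^{y_k}=\sum_{k:\,y'_k=y}\kappa_kc^{y_k}.
\]
A weakly reversible network of deficiency zero is complex balanced at some $c$ for every choice of rate constants \cite{Feinberg87,Horn72}. The \emph{free energy} relative to $c$ and its \emph{dissipation} are
\[
 V_c(x)=\sum_i\Big(x_i\ln\frac{x_i}{c_i}-x_i+c_i\Big),\qquad \D(x)=-f(x)\cdot\nabla V_c(x).
\]
Put $p_k=x^{y_k}/c^{y_k}$ and $p_k'=x^{y_k'}/c^{y_k'}$. Complex balance gives $\sum_k\kappa_kc^{y_k}(p_k'-p_k)=0$, and hence
\begin{equation}
 \D(x)=\sum_k\kappa_kc^{y_k}\Big(p_k\ln\frac{p_k}{p_k'}-p_k+p_k'\Big)\ge\sum_k\kappa_kc^{y_k}\Big(\sqrt{p_k}-\sqrt{p_k'}\Big)^2 .
 \label{eq:diss}
\end{equation}

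By a \emph{trajectory} of \eqref{eq:main} we mean a continuous function, bounded on compact time intervals, that satisfies the equations along characteristics:
\[
 x_i(t,z)=x_i^0(z-v_it)+\int_0^tf_i\big(x(s,z-v_i(t-s))\big)\,ds .
\]
We use two standard consequences of the contraction principle and Gronwall's inequality. First, each bounded, continuous $x^0:\R\to\R^N_{>0}$ has a unique maximal trajectory, which is positive and either is global or blows up. Second, if a region contains all the backward characteristics from each of its points, then a continuous solution in that region is determined by its initial values there.

\section{Main results}
\label{sec:results}

We begin with the network. Two species, $A$ and $B$, play the leading roles. For $X\in\{A,B\}$ we write $\bar X$ for the other one.

\begin{definition}
\label{def:network}
A \emph{chain} is a triple $(X,Y,u)$ with $X,Y\in\{A,B\}$ and $u\in\{2A,\,A+B,\,2B\}$. Each of the $12$ chains has its own species $P_1,\dots,P_7$, and has eight \emph{steps}, numbered $l=0,\dots,7$. We index the $96$ steps by $j$. Each step has its own species $E_j,K_j,G_j,W_j$, inherits the complex $u_j=u$ from its chain, and has a pair of complexes $b_j,b_j'$ given by
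\[
\begin{array}{lll}
 l=0: & b_j=X+Y, & b_j'=P_1+Y,\\
 1\le l\le6:\quad & b_j=P_l+\bar X,\quad & b_j'=P_{l+1}+X,\\
 l=7: & b_j=P_7+\bar X, & b_j'=W_j .
\end{array}
\]
Fix one step $j_0$ with $l=0$. The network $\N$ consists of the reactions
\begin{gather*}
 E_j+u_j\ \rightleftarrows\ E_j+K_j+G_j\ \rightleftarrows\ 2G_{j_0},\\
 K_j+b_j\ \rightleftarrows\ K_j+b_j'\ \rightleftarrows\ K_j+W_j\ \rightleftarrows\ 2G_{j_0},
\end{gather*}
for all $j$. When $l=7$ the complexes $K_j+b_j'$ and $K_j+W_j$ coincide, and the pair of reactions between them is omitted.
\end{definition}

Thus $\N$ has $N=470$ species. The enzyme $E_j$ makes the catalyst $K_j$, which drives the step $b_j\to b_j'$. Running once through the eight steps of a chain turns seven molecules of $\bar X$ into five molecules of $X$ and one of waste.

\begin{lemma}
\label{lem:structure}
The network $\N$ is reversible, trimolecular and conservative, and it has a single linkage class and deficiency zero.
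\end{lemma}

\begin{proof}
Every complex has at most three molecules and is joined to $2G_{j_0}$. Give mass $3$ to $A$, $B$ and the $P_l$, mass $2$ to $E_j$ and $K_j$, mass $4$ to $G_j$, and mass $6$ to $W_j$. Every complex then has mass $8$, so $\N$ is conservative.

For the deficiency it is enough to show that the complexes are linearly independent. Consider a vanishing linear combination, and let $h$ be the coefficient of $2G_{j_0}$. The $W_j$ component shows that $K_j+W_j$ has coefficient zero. The $G_j$ and $E_j$ components show that $E_j+K_j+G_j$ and $E_j+u_j$ have coefficients $0$ and $0$ if $j\ne j_0$, and $-2h$ and $2h$ if $j=j_0$. Now go down each chain from $l=7$, looking alternately at the components $K_j$ and $P_l$. All the complexes $K_j+b_j$ and $K_j+b_j'$ have coefficient zero, except that $K_{j_0}+b_{j_0}$ has coefficient $2h$. What remains of the combination is $2h(u_{j_0}+b_{j_0})$, so $h=0$.
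\end{proof}

From now until the proof of Theorem \ref{thm:main}, we fix arbitrary rate constants for $\N$. We give $A$ velocity $1$ and every other species velocity $0$.

We look for a singularity at $(t,z)=(0,0)$, approached from negative times. Assign to the species the exponents
\[
 a_i=\tfrac23\ \text{ for }A,B,P_l,W_j,\qquad a_i=\tfrac13\ \text{ for }K_j,G_j,\qquad a_i=0\ \text{ for }E_j,
\]
and substitute
\begin{equation}
 x_i(t,z)=(-t)^{-a_i}\,U_i(\tau,\xi),\qquad \tau=-\ln(-t),\qquad \xi=z/t .
 \label{eq:similarity}
\end{equation}
With $D_{a,v}=a+(\xi-v)\partial_\xi$, the system \eqref{eq:main} becomes
\begin{equation}
 \partial_\tau U_i+D_{a_i,v_i}U_i=\sum_k\kappa_k\,e^{-(1+a_i-a\cdot y_k)\tau}\,U^{y_k}(y_k'-y_k)_i ,
 \label{eq:rescaled}
\end{equation}
where $a\cdot y=\sum_ia_iy_i$. The source complexes of $\N$ fall into four groups.
\begin{center}
\begin{tabular}{lcl}
source $y$ & $a\cdot y$ & species its reactions can change\\ \hline
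$K_j+b_j$, and $K_j+b_j'$ for $l\le6$ & $5/3$ & $A,B,P_l,W_j$\\
$E_j+u_j$ & $4/3$ & $A,B,K_j,G_j$\\
$K_j+W_j$ & $1$ & any, except the $E_j$\\
$E_j+K_j+G_j$, and $2G_{j_0}$ & $2/3$ & any
\end{tabular}
\end{center}
In every non-zero term of \eqref{eq:rescaled}, the number $1+a_i-a\cdot y_k$ is therefore a non-negative multiple of $1/3$. It is zero for the first group, for the effect of the second group on $K_j$ and $G_j$, and in no other case. Writing $D$ for the diagonal operator with entries $D_{a_i,v_i}$, we obtain
\begin{equation}
 \partial_\tau U+DU=f^0(U)+e^{-\tau/3}f^1(U,e^{-\tau/3}),
 \label{eq:split}
\end{equation}
where $f^0$ and $f^1$ are polynomial maps and $f^0$ consists of the terms just listed. A \emph{profile} is a solution $U=U(\xi)$ of $DU=f^0(U)$.

\subsection{Existence of a positive profile}

We work with holomorphic functions. For a small $r>0$, fixed below, let
\[
 \Omega=\{\xi\in\mathbb C:\dist(\xi,[0,1])<r\}.
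\]
Let $\B$ be the real Banach algebra of functions that are continuous on $\overline\Omega$, holomorphic in $\Omega$ and real at real points, with the supremum norm. Real polynomials are dense in $\B$ by Mergelyan's theorem. For $a>0$ and $v\in\{0,1\}$ put $\xi_s=v+s(\xi-v)$ and
\[
 T_{a,v}\,g(\xi)=\int_0^1s^{a-1}g(\xi_s)\,ds .
\]

\begin{lemma}
\label{lem:T}
Let $a>0$, $v\in\{0,1\}$ and $g\in\B$.
\begin{enumerate}[$(i)$]
\item $T_{a,v}g$ is the unique $U\in\B$ with $D_{a,v}U=g$ in $\Omega$. The operator $T_{a,v}$ is compact on $\B$, maps polynomials to polynomials, and preserves positivity on $[0,1]$.
\item If $q\in\B$ and $\real q\ge c>0$, then $D_{a,v}U+qU=g$ has a unique solution $U\in\B$. It depends continuously on $(q,g)$, and $\|U\|\le\|g\|/c$.
\item If $\|g\|\le1$ and $|g(\xi)|\le\varepsilon/\dist(\xi,\partial\Omega)$ in $\Omega$, where $0<\varepsilon\le1/2$, then $\|T_{a,v}g\|\le C\varepsilon\ln(1/\varepsilon)$, with $C$ depending only on $a$ and $r$.
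\end{enumerate}
\end{lemma}

\begin{proof}
We have $\frac{d}{ds}\big(s^aU(\xi_s)\big)=s^{a-1}(D_{a,v}U)(\xi_s)$. Integrating gives the formula for $T_{a,v}$ and, more generally, the formula
\[
 U(\xi)=\int_0^1s^{a-1}\exp\Big(-\int_s^1q(\xi_\sigma)\frac{d\sigma}{\sigma}\Big)g(\xi_s)\,ds
\]
for the solution in $(ii)$. The exponential has modulus at most $s^c$, and $(ii)$ follows.

Since $\Omega$ is convex and contains the disc of radius $r$ about $v$,
\begin{equation}
 \dist(\xi_s,\partial\Omega)\ge(1-s)r\qquad\text{for }\xi\in\overline\Omega,\ 0\le s\le1 .
 \label{eq:inside}
\end{equation}
By Cauchy's estimate and the Arzel\`a--Ascoli theorem, the part of $T_{a,v}$ coming from $s\le1-\delta$ is compact. The rest has norm $O(\delta)$, so $T_{a,v}$ is compact. The other claims in $(i)$ are clear from the formula. Finally, in $(iii)$ we have $|g(\xi_s)|\le\min\{1,\varepsilon/((1-s)r)\}$ by \eqref{eq:inside}, and we integrate this bound.
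\end{proof}

We denote the component of $U$ that belongs to a species by the name of the species. On pairs $F=(A,B)\in\B^2$ let $D=(D_{2/3,1},D_{2/3,0})$ and $T=(T_{2/3,1},T_{2/3,0})$. Define
\begin{equation}
 Q(F)=\frac5{108}\;T_{1/3,0}\big((A+B)^2\big)\cdot(A+B)\cdot\big(5A-7B,\ 5B-7A\big).
 \label{eq:Q}
\end{equation}
The \emph{reduced system} $DF=Q(F)$ describes the limit in which every step of a chain after the first is instantaneous. It has an explicit solution, and this solution is non-degenerate.

\begin{lemma}
\label{lem:reduced}
Let $\Phi(F)=F-TQ(F)$, and let $F^*=(A^*,B^*)$ be given by
\[
 A^*=\frac{1+34\xi}{36},\qquad B^*=\frac{35-34\xi}{36}.
\]
Then $\Phi(F^*)=0$, and the derivative $\Phi'(F^*)$ is invertible on $\B^2$.
\end{lemma}

\begin{proof}
Since $A^*+B^*=1$ and $T_{1/3,0}1=3$,
\[
 Q(F^*)=\frac5{36}\big(5A^*-7B^*,\ 5B^*-7A^*\big)=\Big(\frac{85\xi-50}{54},\ \frac{35-85\xi}{54}\Big)=DF^* .
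\]
Hence $\Phi(F^*)=0$.

The operator $\Phi'(F^*)=I-TQ'(F^*)$ is a compact perturbation of the identity. It is thus invertible as soon as its range is dense. For this it suffices to show that $L=D-Q'(F^*)$ maps pairs of polynomials onto pairs of polynomials, because $Lh=Dp$ implies $\Phi'(F^*)h=p$.

For $h=(h_A,h_B)$ put $\sigma=h_A+h_B$ and $d=h_A-h_B$. Let $J=\frac23T_{1/3,0}$, so that $J\xi^n=\frac{2}{3n+1}\xi^n$. The sum and the difference of the two components of $Lh$ are
\begin{align*}
 L_+&=\xi\sigma'+\tfrac{11}9\sigma+\tfrac5{18}J\sigma-\tfrac12(\sigma'+d'),\\
 L_-&=\xi d'-d-\tfrac12(\sigma'+d')-\tfrac{85}{54}(2\xi-1)(\sigma+J\sigma).
\end{align*}
For $n\ge-1$, let $\mathcal P_n$ be the space of pairs $(\sigma,d)$ with $\deg\sigma\le n$ and $\deg d\le n+1$. The map $(\sigma,d)\mapsto(L_+,L_-)$ preserves each $\mathcal P_n$. On $\mathcal P_{-1}$, where $\sigma=0$ and $d$ is constant, it is $-I$. For $n\ge0$ it acts on $\mathcal P_n/\mathcal P_{n-1}$ by the matrix
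\[
 \begin{pmatrix} n+\dfrac{11}9+\dfrac5{9(3n+1)} & -\dfrac{n+1}2\\[3mm] -\dfrac{85(n+1)}{9(3n+1)} & n\end{pmatrix},
\]
whose determinant is
\[
 \frac{54n^3-n^2-138n-85}{18(3n+1)} .
\]
The numerator equals $-85$, $-170$, $67$ at $n=0,1,2$, and it increases for $n\ge2$. So it never vanishes, and the map is a bijection of each $\mathcal P_n$.
\end{proof}

For $u\in\{2A,A+B,2B\}$ let $\Gamma_u=T_{1/3,0}(F^u)$, where $F^u$ is $A^2$, $AB$ or $B^2$. When $F=F^*$, the functions $\Gamma_uA$ and $\Gamma_uB$ are polynomials that are positive on $[0,1]$. We now fix $r$ so small that their real parts are positive on $\overline\Omega$.

\begin{lemma}
\label{lem:profile}
There is a profile $U^*\in\B^N$ all of whose components are positive on $[0,1]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the equations.} Let $\alpha_j$ be the rate constant of $E_j+u_j\to E_j+K_j+G_j$, and let $\lambda_j$ be that of $K_j+b_j\to K_j+b_j'$. For $l\le6$, write the rate constants of $K_j+b_j'\to K_j+b_j$ and $K_j+b_j'\to K_j+W_j$ as $\theta_j\lambda_j$ and $\theta_j'\lambda_j$.

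The $E_j$ components of $f^0$ vanish, so we may take the $E_j$ to be any positive constants. Given a large number $\Lambda$, we choose them so that
\[
 \alpha_j\lambda_jE_j=\begin{cases}5\mu_u/108,&l=0,\\ \Lambda^l,&1\le l\le7,\end{cases}
\]
where $\mu_u=1,2,1$ for $u=2A,A+B,2B$. The equations for $K_j$ and $G_j$ are solved by
\begin{equation}
 K_j=G_j=\alpha_jE_j\,\Gamma_{u_j}.
 \label{eq:K}
\end{equation}

Within a chain $(X,Y,u)$ we index the steps by $l$. Put $\varphi_l=\lambda_jK_jU^{b_j}$, put $\beta_l=\lambda_jK_jU^{b_j'}$ for $l\le6$, and set $\theta_7\beta_7=0$. Explicitly,
\begin{align*}
 \varphi_0&=\tfrac{5\mu_u}{108}\Gamma_uXY,&\varphi_l&=\Lambda^l\,\Gamma_u\bar XP_l\quad(1\le l\le7),\\
 \beta_0&=\tfrac{5\mu_u}{108}\Gamma_uP_1Y,&\beta_l&=\Lambda^l\,\Gamma_uXP_{l+1}\quad(1\le l\le6).
\end{align*}
The equations for the intermediates are
\begin{equation}
 D_{2/3,0}P_l=\varphi_{l-1}-\varphi_l+\zeta_l,\qquad \zeta_l=\theta_l\beta_l-(\theta_{l-1}+\theta'_{l-1})\beta_{l-1}.
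 \label{eq:P}
\end{equation}
The wastes do not appear in $f^0$, and their equations are solved by
\begin{equation}
 W_j=T_{2/3,0}(\theta_l'\beta_l)\quad(l\le6),\qquad W_j=T_{2/3,0}\,\varphi_7\quad(l=7).
 \label{eq:W}
\end{equation}

Let $\nu_l\in\Z^2$ be the $(A,B)$ part of $b_j'-b_j$. The vector $\sum_l\nu_l$ has $X$ entry $5$ and $\bar X$ entry $-7$. The sum of $\varphi_0$ over the six chains with a given $X$ is $\frac5{108}T_{1/3,0}((A+B)^2)(A+B)X$. Comparing with \eqref{eq:Q}, we can write the equations for $F=(A,B)$ as
\begin{equation}
 \Phi(F)=TR,\qquad R=\sum_{\text{chains}}\Big(\sum_{l=1}^7\nu_l(\varphi_l-\varphi_0)+\sum_{l=0}^6\omega_l\beta_l\Big).
 \label{eq:F}
\end{equation}
Here the vectors $\omega_l\in\R^2$ depend on the chain and on $\theta_l,\theta_l'$, but not on $\Lambda$. It remains to solve \eqref{eq:P} and \eqref{eq:F}.

\emph{Step 2: a fixed point problem.} By Lemma \ref{lem:reduced} and the inverse function theorem, there are $\eta>0$ and a continuous map $\Psi$, defined for $e\in\B^2$ with $\|e\|\le\eta$, such that $\Psi(0)=F^*$ and $\Phi(\Psi(e))=e$. Decreasing $\eta$, we find constants $c,M_0>0$ such that for each $F=\Psi(e)$ and each chain
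\[
 \real(\Gamma_u\bar X)\ge c\ \text{ on }\overline\Omega,\qquad A,B,\varphi_0\ge c\ \text{ on }[0,1],
\]
while $\|F\|$, $\|\Gamma_u\bar X\|$ and $\|\varphi_0\|$ are at most $M_0$. Define $M_l=M_0(M_{l-1}+1)/c$ for $1\le l\le7$. Below, $C$ denotes constants that do not depend on $\Lambda$.

Let $\mathcal K$ be the closed, bounded, convex set of all $(e,P)$, where $P$ lists the $84$ intermediates, such that
\[
 \|e\|\le\eta,\qquad \|P_l\|\le\frac{M_{l-1}+1}{c\,\Lambda^l}\quad\text{in every chain}.
\]
Given $(e,P)\in\mathcal K$, compute $\varphi_0$, the $\beta_l$ and the $\zeta_l$ from $F=\Psi(e)$ and $P$. Each $\beta_l$ involves $P_{l+1}$, so
\begin{equation}
 \|\beta_l\|+\|\zeta_l\|\le C/\Lambda .
 \label{eq:back}
\end{equation}
Take $\Lambda$ so large that $\|\zeta_l\|\le1$. Starting from $\tilde\varphi_0=\varphi_0$, use Lemma \ref{lem:T}$(ii)$ to define successively, for $l=1,\dots,7$,
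\begin{equation}
 \big(D_{2/3,0}+\Lambda^l\Gamma_u\bar X\big)\tilde P_l=\tilde\varphi_{l-1}+\zeta_l,\qquad \tilde\varphi_l=\Lambda^l\Gamma_u\bar X\tilde P_l .
 \label{eq:update}
\end{equation}
Let $\tilde R$ be the expression $R$ in \eqref{eq:F} with $\tilde\varphi_l$ in place of $\varphi_l$, and put $\tilde e=T\tilde R$. The map $(e,P)\mapsto(\tilde e,\tilde P)$ is continuous, and its fixed points solve \eqref{eq:P} and \eqref{eq:F}.

\emph{Step 3: the map preserves $\mathcal K$.} By Lemma \ref{lem:T}$(ii)$ and induction on $l$,
\[
 \|\tilde P_l\|\le\frac{M_{l-1}+1}{c\,\Lambda^l},\qquad \|\tilde\varphi_l\|\le M_l .
\]
Summing \eqref{eq:update} gives $\tilde\varphi_l-\varphi_0=\sum_{i=1}^l(\zeta_i-D_{2/3,0}\tilde P_i)$. Since $\|\tilde P_i\|\le C/\Lambda$, Cauchy's estimate and \eqref{eq:back} yield
\begin{equation}
 |\tilde\varphi_l(\xi)-\varphi_0(\xi)|\le\frac{C}{\Lambda\,\dist(\xi,\partial\Omega)},\qquad\xi\in\Omega .
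 \label{eq:flux}
\end{equation}
Thus $\tilde R$ obeys a bound of the same form, and also $\|\tilde R\|\le C$. By Lemma \ref{lem:T}$(iii)$, $\|\tilde e\|\le C\Lambda^{-1}\ln\Lambda$, which is at most $\eta$ for large $\Lambda$.

\emph{Step 4: conclusion.} We have $\tilde e=T\tilde R$ and $\tilde P_l=T_{2/3,0}(\tilde\varphi_{l-1}-\tilde\varphi_l+\zeta_l)$, with bounded arguments. By Lemma \ref{lem:T}$(i)$ the image of $\mathcal K$ is relatively compact, and Schauder's theorem gives a fixed point. Together with \eqref{eq:K} and \eqref{eq:W}, it defines a profile.

On $[0,1]$ the functions $A$, $B$ and $\Gamma_u$ are positive, and hence so are $K_j$ and $G_j$. By \eqref{eq:flux}, $\varphi_l\ge c-C/\Lambda>0$ on $[0,1]$ if $\Lambda$ is large. It follows in turn that the $P_l$, the $\beta_l$ and the $W_j$ are positive there.
\end{proof}

\subsection{Blow-up in the single linkage class case}

The profile ignores the last term of \eqref{eq:split}. That term decays exponentially, and a Lyapunov--Perron argument shows that it can be absorbed by a small change in the initial condition. No stability of the profile is required.

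\begin{lemma}
\label{lem:asymptotic}
Let $U^*\in\B^N$ be a profile. There is a $\gamma>0$ such that, for every sufficiently large $\tau_0$, equation \eqref{eq:split} has a continuous solution $U:[\tau_0,\infty)\to\B^N$, in the sense of integration along characteristics, with $\|U(\tau)-U^*\|\le e^{-\gamma\tau}$ for all $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
The equation $\partial_\tau U+DU=0$ is solved by
\[
 (S_0(\tau)U)_i(\xi)=e^{-a_i\tau}\,U_i\big(v_i+e^{-\tau}(\xi-v_i)\big).
\]
This is a strongly continuous semigroup on $\B^N$, and $S_0(\tau)$ is compact for $\tau>0$ by \eqref{eq:inside}. Adding a bounded operator to the generator of such a semigroup gives another one with the same two properties \cite[Section 3.1]{Pazy}. Let $S(\tau)$ be the semigroup obtained by adding $(f^0)'(U^*)$.

Since $S(1)$ is compact, we can choose $\gamma\in(0,1/3)$ such that its spectrum misses the circle of radius $e^{-\gamma}$. Let $\Pi_s$ and $\Pi_u$ be the spectral projections for the inside and the outside of this circle. They commute with $S(\tau)$. The range of $\Pi_u$ is finite dimensional, so $S(\tau)$ extends to a group there. For some $\delta>0$ and all $\tau\ge0$,
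\[
 \|S(\tau)\Pi_s\|\le Ce^{-(\gamma+\delta)\tau},\qquad\|S(-\tau)\Pi_u\|\le Ce^{(\gamma-\delta)\tau}.
\]

Write $U=U^*+h$, and put
\[
 g(\tau,h)=f^0(U^*+h)-f^0(U^*)-(f^0)'(U^*)h+e^{-\tau/3}f^1(U^*+h,e^{-\tau/3}).
\]
On the ball $\|h\|\le e^{-\gamma\tau}$, the function $g(\tau,\cdot)$ has norm at most $C(e^{-2\gamma\tau}+e^{-\tau/3})$ and Lipschitz constant at most $Ce^{-\gamma\tau}$. Consider the equation
\[
 h(\tau)=\int_{\tau_0}^\tau S(\tau-\sigma)\Pi_s\,g(\sigma,h(\sigma))\,d\sigma-\int_\tau^\infty S(\tau-\sigma)\Pi_u\,g(\sigma,h(\sigma))\,d\sigma
\]
for continuous $h$, with the norm $\sup_{\tau\ge\tau_0}e^{\gamma\tau}\|h(\tau)\|$. The right-hand side is a linear operator, of norm at most $2C/\delta$, applied to $g(\cdot,h(\cdot))$. For large $\tau_0$ it is therefore a contraction of the unit ball.

Its fixed point satisfies Duhamel's formula for $S$ with source $g$, and hence Duhamel's formula for $S_0$ with source $(f^0)'(U^*)h+g$. Since $DU^*=f^0(U^*)$, this says that $U^*+h$ solves \eqref{eq:split} along characteristics.
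\end{proof}

We can now prove the principal theorem.

\begin{theorem}
\label{thm:main}
Let $\N$ be the network of Definition \ref{def:network}, which is reversible, trimolecular and conservative, with a single linkage class and deficiency zero. Let $A$ have any velocity $v\ne0$, and let all other species be at rest. Then for every choice of rate constants, every $c\in\R^N_{>0}$ and every $\varepsilon>0$, there is a smooth $x^0:\R\to\R^N_{>0}$ such that
\begin{enumerate}[$(i)$]
\item $x^0(z)=c$ for $|z|\ge\varepsilon$, and $\displaystyle\int_\R\big(|x^0-c|+V_c(x^0)\big)\,dz<\varepsilon$;
\item the trajectory of \eqref{eq:main} with initial condition $x^0$ blows up before time $\varepsilon$.
\end{enumerate}
In particular, $c$ may be any positive equilibrium.
\end{theorem}

\begin{proof}
The properties of $\N$ are those of Lemma \ref{lem:structure}. Replacing $z$ by $z/v$, we may assume that $v=1$.

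Take $U^*$ from Lemma \ref{lem:profile}, and choose $r'\in(0,r)$ such that $U^*$ is positive on $[-r',1+r']$. Take $U$ from Lemma \ref{lem:asymptotic}, with $\tau_0$ so large that $U(\tau)$ is positive on this interval for all $\tau\ge\tau_0$. Put $s_0=e^{-\tau_0}$. Then \eqref{eq:similarity} defines a continuous solution $x$ of \eqref{eq:main} in the triangle
\[
 \Delta=\{(t,z):-s_0\le t<0,\ t\le z\le0\},
\]
which corresponds to $0\le\xi\le1$. The concentration of $B$ at $z=0$ is
\[
 (-t)^{-2/3}\big(U^*_B(0)+o(1)\big),
\]
and this tends to infinity as $t\to0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$, and supported in $(-r',1+r')$. With $\xi=-z/s_0$, define
\[
 x^0_i(z)=\chi(\xi)\,s_0^{-a_i}U_i(\tau_0,\xi)+(1-\chi(\xi))\,c_i .
\]
This function is smooth and positive. It is $O(s_0^{-2/3})$, and it equals $c$ for $|z|\ge(1+r)s_0$. The integral in $(i)$ is thus $O(s_0^{1/3}\ln(1/s_0))$, and $(i)$ holds for large $\tau_0$.

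Start the trajectory from $x^0$ at time $-s_0$. The triangle $\Delta$ contains the backward characteristics, of speeds $0$ and $1$, from each of its points. So the trajectory agrees with $x$ in $\Delta$ for as long as it exists. It must therefore blow up within a time $s_0$, and $s_0<\varepsilon$ for large $\tau_0$.
\end{proof}

The construction is local. It applies without change on a circle, in the interior of a finite column, and, through solutions that depend locally on one coordinate, in any number of space dimensions.

\subsection{Bimolecular systems}

We now show that no bimolecular network can replace $\N$. In this subsection the system is bimolecular and complex balanced at $c$, and the velocities are arbitrary. For each value $v$ taken by the velocities, let
\[
 m_v=\sum_{i:\,v_i=v}x_i,\qquad g_v=\sum_{i:\,v_i=v}f_i(x),\qquad m=\sum_vm_v ,
\]
so that $(\partial_t+v\partial_z)m_v=g_v$.

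\begin{lemma}
\label{lem:groups}
There is a constant $C$ such that for all $x\in\R^N_{>0}$ and all $v$,
\begin{align}
 g_v&\le C(1+m)\Big(1+\sum_{w\ne v}m_w\Big),\label{eq:upper}\\
 |g_v|&\le C\Big(1+m+\sum_{w\ne w'}m_wm_{w'}+\D(x)\Big).\label{eq:abs}
\end{align}
\end{lemma}

\begin{proof}
Call a complex \emph{pure of type $w$} if it consists of two molecules of velocity $w$. A reaction can increase $m_v$ only if its source is not pure of type $v$, and this gives \eqref{eq:upper}.

A reaction between two pure complexes of the same type contributes to no $g_v$. For any other reaction $y\to y'$,
\[
 \min\{x^y,x^{y'}\}\le1+m+\sum_{w\ne w'}m_wm_{w'} .
\]
Indeed, either one of the two complexes is not pure, or they are pure of different types $w,w'$, and then $\min\{m_w^2,m_{w'}^2\}\le m_wm_{w'}$. The inequality $p\le2\min\{p,p'\}+2(\sqrt p-\sqrt{p'})^2$ and \eqref{eq:diss} give $x^y\le C(\min\{x^y,x^{y'}\}+\D(x))$. This proves \eqref{eq:abs}.
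\end{proof}

\begin{theorem}
\label{thm:bimolecular}
Consider a bimolecular, complex balanced system with arbitrary velocities. Every trajectory of \eqref{eq:main} with a bounded, continuous, positive initial condition $x^0$ is global. Its supremum over $[0,T]\times\R$ is bounded in terms of the system, $T$ and $\sup|x^0|$ alone.
\end{theorem}

\begin{proof}
Fix $\bar v>\max|v_i|$. Let $(t_1,z_1)$ be a point with $t_1\le T$ at which the trajectory is defined, and let
\[
 \Delta=\{(t,z):0\le t\le t_1,\ |z-z_1|\le\bar v(t_1-t)\}.
\]
It suffices to bound $m$ on $\Delta$ independently of $(t_1,z_1)$. Constants denoted $C$ depend only on the system.

Integrate each summand of $V_c(x)$ along its own characteristics. The summands are non-negative, and characteristics can only leave $\Delta$ through its sides. We obtain
\begin{equation}
 \int_{\Delta_t}V_c(x)\,dz\le H\quad(0\le t\le t_1),\qquad\iint_\Delta\D(x)\le H,
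 \label{eq:entropy}
\end{equation}
where $\Delta_t$ is the slice of $\Delta$ at time $t$ and $H=2\bar vT\sup V_c(x^0)$.

Let $\varepsilon\in(0,1)$ be small; it will depend only on the system. Since $V_c$ grows superlinearly, there is a $\delta\in(0,\varepsilon]$, depending on $\varepsilon$, $H$ and the system, such that $\int m\,dz\le\varepsilon$ over every subinterval of a slice $\Delta_t$ of length at most $2\bar v\delta$. By \eqref{eq:entropy}, we can divide $[0,t_1]$ into at most $1+T/\delta+H/\varepsilon$ intervals $[t',t'']$, each of length at most $\delta$, such that the integral of $\D$ over the corresponding strip of $\Delta$ is at most $\varepsilon$.

Take a point of $\Delta$ with time coordinate in one such interval. Let $\Delta'\subset\Delta$ be the backward triangle with that apex, with sides of slopes $\pm\bar v$ and base at time $t'$. Let $\Delta'(s)$ be its part with $t\le s$, and put
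\[
 I(s)=\sum_v\iint_{\Delta'(s)}|g_v| .
\]
For $\eta$ in the base, let $\hat m_v(\eta)$ be $m_v(t',\eta)$ plus the integral of $|g_v|$ along the part of the $v$-characteristic from $(t',\eta)$ that lies in $\Delta'(s)$. Then $m_v(t,z)\le\hat m_v(z-v(t-t'))$ in $\Delta'(s)$, and $\sum_v\int\hat m_v\le\varepsilon+I(s)$. For $v\ne w$ a change of variables now gives
\begin{equation}
 \iint_{\Delta'(s)}m_vm_w\le\frac{(\varepsilon+I(s))^2}{|v-w|},\qquad\int_\ell m_w\,dt\le\frac{\varepsilon+I(s)}{|v-w|},
 \label{eq:crossing}
\end{equation}
where $\ell$ is any segment of a $v$-characteristic in $\Delta'(s)$. Moreover $\iint_{\Delta'(s)}m\le\delta(\varepsilon+I(s))$. Integrating \eqref{eq:abs}, we find
\[
 I(s)\le C\big(\varepsilon+(\varepsilon+I(s))^2\big).
\]
As $I$ is continuous and $I(t')=0$, it follows for small $\varepsilon$ that $I(s)\le2C\varepsilon$ for all $s$.

Let $\mu(t)$ be the maximum of $1+m$ over the part of $\Delta$ up to time $t$. Integrate \eqref{eq:upper} along each characteristic through the apex of $\Delta'$, and use the second inequality in \eqref{eq:crossing}. Summing over $v$ and maximizing over the apex gives
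\[
 \mu(t'')\le N\mu(t')+C\varepsilon\,\mu(t'').
\]
For small $\varepsilon$ this yields $\mu(t'')\le2N\mu(t')$. The number of intervals is bounded independently of $(t_1,z_1)$, and the theorem follows.
\end{proof}

Combining the two theorems with the complex balance of weakly reversible networks of deficiency zero, we obtain the threshold.

\begin{corollary}
Let $p\ge1$ be an integer, and consider weakly reversible networks of deficiency zero with at most $p$ molecules in each complex. If $p\le2$, then for every such network, all rate constants and all velocities, every trajectory of \eqref{eq:main} with a bounded, continuous, positive initial condition is global. If $p\ge3$, there is such a network, and an assignment of velocities with only one moving species, for which blow-up occurs for every choice of rate constants.
\end{corollary}

We close with the limits of these results. The bound in Theorem \ref{thm:bimolecular} depends on $T$, so it does not give boundedness uniformly in time. Its proof relies on the free energy, and we do not know whether weak reversibility alone rules out blow-up for bimolecular networks. In Theorem \ref{thm:main} we have not tried to minimize the size of the network, and we do not claim that blow-up occurs for an open set of initial conditions.

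\end{document}
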